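\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{Weak $\mathcal{Z}$-structures from collapses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bestvina's weak $\ZZ$-structures provide boundaries for groups that need not be hyperbolic or CAT(0). Guilbault showed that a type F group has such a structure in each of the following cases.\smallskip

\noindent\textbf{A.} \emph{It is virtually an extension with nontrivial type F kernel and quotient.}

\noindent\textbf{B.} \emph{Some nontrivial covering translation is properly homotopic to the identity.}

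\noindent\textbf{C.} \emph{It is simply connected at infinity.}\smallskip

His proof compactifies a Hilbert cube manifold by the Chapman--Siebenmann theorem, and returns to finite dimensions by a theorem of Ferry. We give a short proof of all three cases that needs neither theorem and no manifold topology. We first expand the universal cover to a collapsible complex, ignoring the group. We then restore the action by attaching all translates of the expansion, with the product topology.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The boundaries of hyperbolic and CAT(0) groups can be added to a contractible space without changing its local homotopy theory. Bestvina \cite{Be} made this property into a definition. A \emph{weak $\ZZ$-structure} on a group $G$ consists of
\begin{enumerate}
\item a compact Euclidean retract (ER) $\overline X$;
\item a \emph{$\ZZ$-set} $Z\subseteq\overline X$, that is, a closed set for which some homotopy $H_t:\overline X\to\overline X$ has $H_0=\id$ and $H_t(\overline X)\cap Z=\varnothing$ for all $t>0$; and
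\item a free, proper, cocompact action of $G$ on $X=\overline X-Z$.
\end{enumerate}
He asked whether one exists whenever $G$ has \emph{type F}, meaning that there is a finite $K(G,1)$ complex. We give a new proof of the following partial answers, which are Theorems A, B and C of Guilbault \cite{Gui}.

\begin{theorem}\label{A}
Let $1\to N\to G\to Q\to1$ be exact, with $N$ and $Q$ nontrivial groups of type F. Then $G$ has a weak $\ZZ$-structure. So does every type F group that contains $G$ with finite index.
\end{theorem}

\begin{theorem}\label{B}
Let $K$ be a finite $K(G,1)$ complex. If some covering translation $j\neq1$ of $\widetilde K$ is properly homotopic to the identity, then $G$ has a weak $\ZZ$-structure.
\end{theorem}

\begin{theorem}\label{C}
Every type F group that is simply connected at infinity has a weak $\ZZ$-structure.
\end{theorem}

All three will come from one topological criterion. Call a noncompact space \emph{tame and free at infinity} if each neighborhood of infinity $U$ contains another, $U'$, such that the inclusion $U'\hookrightarrow U$
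\begin{itemize}
\item[(T)] factors up to homotopy through a finite complex, and
\item[(F)] factors up to homotopy through a path-connected space with free fundamental group.
\end{itemize}
Condition (T) is usually called inward tameness.

\begin{theorem}\label{criterion}
Let $K$ be a finite simplicial $K(G,1)$ complex. If $\widetilde K$ is tame and free at infinity, then $G$ has a weak $\ZZ$-structure.
\end{theorem}

The reduction to conditions of this kind is due to Guilbault, and C\'ardenas, Lasheras and Quintero state a version of the criterion in \cite[Lemma 3.1]{CLQ}. Both papers prove it in the same way. By Edwards' theorem, the product of $\widetilde K$ with the Hilbert cube is a Hilbert cube manifold. The Chapman--Siebenmann theorem \cite{CS} compactifies that manifold, and Ferry's theorem \cite{Fe} replaces the Hilbert cube by a finite-dimensional cube. Alternatively, one could thicken $K$ to a manifold and apply the completion theorem of Gu and Guilbault \cite{GuG}.

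These results are difficult because they compactify a prescribed space. A weak $\ZZ$-structure lets us choose the space, and it need not be a polyhedron. We use this freedom as follows.
\begin{itemize}
\item Classical facts about finite complexes expand $\widetilde K$ to a collapsible complex $T$, on which $G$ need not act (Proposition \ref{expand}).
\item An inverse limit compactifies $T$ (Lemma \ref{limit}).
\item An explicit $G$-invariant subspace of $T^G$ collapses onto $T$, and so accepts the same boundary (Proposition \ref{restore}).
\end{itemize}
The last step is the one that makes Hilbert cube manifolds and stabilization unnecessary, and we have not seen it elsewhere. Beyond textbook topology, the proof uses only the three theorems from the 1960s stated in \S\ref{K}. The finiteness obstruction, Whitehead torsion, and their vanishing for free groups are needed in the earlier proofs as well. What we give up is the by-product of \cite{Gui} that $X$ can be taken to be $\widetilde K$ times a cube.

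The other steps have antecedents. The first deals with a finiteness obstruction and then with a torsion, as do \cite{Si2} and \cite{CS}. The second is a theorem of Guilbault and Gulbrandsen \cite{GGu}, extending the compactification of mapping telescopes in \cite{CS}; we include its short proof. To verify (T) and (F), we compare $\widetilde K$ with the same product spaces that Guilbault uses. Recognizing certain neighborhoods of infinity as suspensions then replaces his explicit homotopies and computations with inverse sequences of groups.

Section \ref{background} collects the background. Section \ref{topology} carries out the three steps and gives three tests for (T) and (F). The theorems above are deduced in \S\ref{proofs}.

\section{Terminology and background}\label{background}

\subsection{Complexes and Euclidean retracts}\label{models}

A \emph{complex} is a CW complex. A \emph{model} for a type F group $G$ is the universal cover of a finite simplicial $K(G,1)$. Since $G$ is torsion-free, its models are noncompact unless $G=1$. A free $G$-complex has an equivariant map to any contractible $G$-space, unique up to equivariant homotopy. Between free cocompact $G$-complexes, such maps and homotopies are proper.

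A compact metrizable space is an ER if it is finite-dimensional, contractible and locally contractible; see \cite[Th.~A.7]{Ha}. Among separable metrizable spaces, the bound $\dim\le d$ passes to countable unions of closed subsets and to limits of inverse sequences of compacta \cite{En}.

\subsection{Neighborhoods of infinity}

A \emph{neighborhood of infinity} is a set whose complement has compact closure. A subcomplex is \emph{cofinite} if it omits only finitely many cells. In a locally finite simplicial complex, the cofinite subcomplexes give arbitrarily small neighborhoods of infinity. A cofinite subcomplex of a contractible complex has finitely generated total homology, by the exact sequence of the pair.

A space $P$ \emph{properly dominates} $W$ if there are proper maps $a:W\to P$ and $b:P\to W$ with $ba$ properly homotopic to $\id_W$. In that case, let $U$ be a neighborhood of infinity in $W$, and let $R\subseteq b^{-1}(U)$ be one in $P$. By properness, for all sufficiently small neighborhoods of infinity $U'$, the inclusion $U'\hookrightarrow U$ is homotopic to
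\begin{equation}\label{factor}
U'\overset{a}{\longrightarrow}R\overset{b}{\longrightarrow}U.
\end{equation}

\subsection{Collapses}\label{collapses}

We write $A\searrow B$ if finitely many elementary collapses take the complex $A$ to its subcomplex $B$. A retraction $r:Y\to A$ of spaces is a \emph{topological collapse} (compare \cite{GGu}) if there is a homotopy $h_t$ from $\id_Y$ to $r$ that fixes $A$ and satisfies $rh_t=r$. Mapping cylinder projections are topological collapses, and so are compositions of topological collapses. An elementary collapse is the projection of the mapping cylinder of a map from a disk. Hence $A\searrow B$ gives a topological collapse $A\to B$, which sends $A-B$ into the closure of $A-B$.

If $r:Y\to A$ is a topological collapse and $O\subseteq A$, then $r^{-1}(O)$ deformation retracts onto $O$. This gives a test that we shall use three times.
\begin{itemize}
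\item[(LC)] \emph{$Y$ is locally contractible at $y$ if $y$ has a basis of neighborhoods $r^{-1}(O)$, where each $r$ is a topological collapse onto a locally contractible subspace, and $O$ is open in that subspace.}
\end{itemize}

\subsection{Finiteness and torsion}\label{K}

All complexes in the next two statements are connected.

\begin{theorem}[Wall {\cite[Th.~F]{Wa1}}, Siebenmann {\cite[Ch.~VI]{Si1}}]\label{wall}
Let $U$ be a complex dominated by a finite complex of dimension $\le n$, where $n\geq3$. If its finiteness obstruction $\sigma(U)\in\widetilde K_0(\mathbb Z\pi_1U)$ is zero, then $U$ is homotopy equivalent to a finite complex of dimension $\le n$. If $U'$ is a finitely dominated cofinite subcomplex of $U$, then $\sigma(U)$ is the image of $\sigma(U')$.
\end{theorem}

\begin{theorem}[Whitehead, see \cite{Co}; Wall \cite{Wa2}]\label{whitehead}
Let $A\cup B$ be a finite complex of dimension $\le m$, where $m\geq3$ and $A$, $B$ are subcomplexes. Suppose that $L=A\cap B\hookrightarrow A$ is a homotopy equivalence. Then the torsion $\tau(A\cup B,B)$ is the image of $\tau(A,L)$ under $\Wh(\pi_1L)\to\Wh(\pi_1B)$. If it is zero, there is a finite complex $E\supseteq A\cup B$ of dimension $\le m+1$ with $E\searrow A\cup B$ and $E\searrow B$.
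\end{theorem}

The last sentence is usually phrased as the existence of a formal deformation rel $B$. One obtains $E$ by performing all of its expansions first.

\begin{theorem}[\cite{Ba}, \cite{BHS}, \cite{St}]\label{free}
For a finitely generated free group $F$, we have $\widetilde K_0(\mathbb ZF)=0$ and $\Wh(F)=0$.
\end{theorem}

\section{Topological results}\label{topology}

Call a complex \emph{collapsible} if it is locally compact, finite-dimensional, and the union of an increasing sequence of finite contractible subcomplexes $C_i$ with $C_{i+1}\searrow C_i$.

\subsection{Expanding to a collapsible complex}

\begin{proposition}\label{expand}
Let $W$ be a contractible, locally finite, finite-dimensional simplicial complex that is tame and free at infinity. Then $W$ is a subcomplex of a collapsible complex $T$ that has a proper topological collapse $\rho:T\to W$.
\end{proposition}

\begin{proof}
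Let $n=\max\{3,\dim W\}$. Call a subcomplex of $W$ \emph{good} if it is connected and cofinite. By (F), every cofinite subcomplex has a component that is a neighborhood of infinity. So there are arbitrarily small good subcomplexes.\smallskip

\noindent\textsc{Step 1.} \emph{Good subcomplexes have finite homotopy type.}
Let $U$ be good, and choose a good $U'\subseteq U$ satisfying (T) and (F). By (T), the inclusion of $U'$ is homotopic in $U$ to a map with relatively compact image. Extend this homotopy to a homotopy of $\id_U$. Its final map still has relatively compact image, so $U$ is dominated by a finite subcomplex.

The same then holds for $U'$, so $\pi_1U'$ is finitely generated. Subgroups of free groups are free, so (F) shows that $\pi_1U'\to\pi_1U$ factors through a finitely generated free group. By Theorems \ref{wall} and \ref{free}, $\sigma(U)=0$, and $U$ is homotopy equivalent to a finite complex of dimension $\le n$.\smallskip

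\noindent\textsc{Step 2.} \emph{Attaching mapping cylinders.}
We choose good subcomplexes $U_1\supseteq U_2\supseteq\cdots$ inductively. Given $U_i$, let $F_i$ be the finite complex $U_i\cap\overline{W-U_i}$. Take a cellular homotopy equivalence from $U_i$ to a finite complex of dimension $\le n$, and let $L_i$ be the mapping cylinder of its restriction to $F_i$. By homotopy extension, the inclusion of $F_i$ extends to a cellular homotopy equivalence $f_i:L_i\to U_i$. Choose $U_{i+1}$ to miss $f_i(L_i)$ and the first $i$ simplices in an enumeration of $W$. Take it so small that $\pi_1U_{i+1}\to\pi_1U_i$ factors through a finitely generated free group.

For each $i$, attach $L_i\times[0,1]$ to $W$ by setting $(x,1)\sim f_i(x)$ for $x\in L_i$, and $(x,t)\sim x$ for $x\in F_i$. Identify $L_i$ with $L_i\times\{0\}$, and let $M_i$ be the union of the finitely many new open cells. The complex $\widehat W=W\cup\bigcup_iM_i$ has dimension $\le n+2$. Its subcomplexes
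\[
\widehat U_i=U_i\cup\bigcup_{k\geq i}M_k,\qquad
D_i=\overline{W-U_i}\cup L_i\cup\bigcup_{k<i}M_k
\]
have union $\widehat W$ and intersection $L_i$. The $D_i$ are finite and increase to $\widehat W$.

The cylinder projections deformation retract $\widehat U_i$ onto $U_i$, and restrict to $f_i$ on $L_i$. So $L_i\hookrightarrow\widehat U_i$ is a homotopy equivalence, and $\widehat U_i$ strong deformation retracts onto $L_i$. Consequently $\widehat W$ deformation retracts onto $D_i$, which is therefore contractible.

Put $A_i=\widehat U_i\cap D_{i+1}$. Deforming $\widehat U_{i+1}$ onto $L_{i+1}$ deforms $\widehat U_i$ onto $A_i$. Thus the inclusions
\begin{equation}\label{equivalences}
L_i\hookrightarrow A_i\hookrightarrow\widehat U_i\hookleftarrow U_i
\end{equation}
are all homotopy equivalences. From the definitions, for $i\geq2$,
\[
A_{i-1}\subseteq D_i,\qquad D_{i+1}=D_i\cup A_i,\qquad D_i\cap A_i=A_{i-1}\cap A_i=L_i.
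\]

\noindent\textsc{Step 3.} \emph{Collapsing each layer into the previous one.}
Let $i\geq2$. The equivalences \eqref{equivalences} identify $\pi_1L_i\to\pi_1A_{i-1}$ with $\pi_1U_i\to\pi_1U_{i-1}$. By Theorem \ref{free}, this homomorphism induces zero on Whitehead groups. Theorem \ref{whitehead} gives a finite complex $E_i$ of dimension $\le n+3$ with
\[
E_i\searrow A_{i-1}\cup A_i\qquad\text{and}\qquad E_i\searrow A_{i-1}.
\]
Form $T$ by gluing each $E_i$ to $\widehat W$ along $A_{i-1}\cup A_i$.

The collapses on the left, performed simultaneously and followed by the cylinder projections, give a topological collapse $\rho:T\to W$. It sends $M_i\cup E_{i+1}$ into $U_i$, and a compact set meets only finitely many $U_i$. So $\rho$ is proper, and $T$ is locally compact.

Finally, the finite subcomplexes $C_i=D_i\cup\bigcup_{2\le k<i}E_k$, for $i\geq2$, exhaust $T$. The first is the contractible complex $D_2$. Since $C_{i+1}=C_i\cup E_i$ and $C_i\cap E_i=A_{i-1}$, the collapses on the right give $C_{i+1}\searrow C_i$.
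\end{proof}

\subsection{Compactifying a collapsible complex}

\begin{lemma}[see \cite{GGu}]\label{limit}
A collapsible complex $T$ is the complement of a $\ZZ$-set in a compact ER $\overline T$.
\end{lemma}

\begin{proof}
Let $r_i:C_{i+1}\to C_i$, $i\geq1$, be the topological collapses from \S\ref{collapses}, with homotopies $h^i_t$. Let $\overline T=\varprojlim(C_i,r_i)$, with projections $p_i$. This is a finite-dimensional compactum. Identify $T$, as a set, with the eventually constant sequences. Each $C_i$ is then embedded in $\overline T$.

For $k\geq i$, the set $r_k(C_{k+1}-C_k)$ misses $\Int_TC_i$. Therefore $p_i^{-1}(\Int_TC_i)=\Int_TC_i$. These interiors cover $T$, so $T$ is open in $\overline T$ and has its original topology.

Define $H:\overline T\times[1,\infty]\to\overline T$ by $H_{i+s}=h^i_{1-s}\,p_{i+1}$ for $0\le s\le1$, and $H_\infty=\id$. For $t\geq i$, the map $H_t$ fixes $C_i$ and satisfies $p_iH_t=p_i$. So $H$ is continuous, and each $p_i=H_i$ is a topological collapse. Thus $\overline T$ is contractible, and it is locally contractible by (LC). Since $H_t(\overline T)\subseteq T$ for $t<\infty$, the remainder is a $\ZZ$-set.
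\end{proof}

\subsection{Restoring the group action}

The idea is to attach to $W$ one copy of $T$ for each element of $G$. In the product topology, all but finitely many copies are thin over any compact subset of $W$, so the result is still locally compact.

\begin{proposition}\label{restore}
Let $W$ be a model for a nontrivial group $G$. Suppose that $W$ is a subcomplex of a complex $T$ that has a proper topological collapse $\rho:T\to W$. If $T$ is the complement of a $\ZZ$-set $Z$ in a compact ER $\overline T$, then $G$ has a weak $\ZZ$-structure with boundary $Z$.
\end{proposition}

\begin{proof}
Let $X$ be the set of points $x=(x_g)_{g\in G}$ in the product $T^G$ such that
\begin{itemize}
\item the point $\beta(x)=g\,\rho(x_g)\in W$ is independent of $g$, and
\item at most one coordinate $x_g$ lies outside $W$.
\end{itemize}
Then $X$ is closed in $T^G$, and it is separable and metrizable. The group acts on $X$ by $(\gamma x)_g=x_{\gamma^{-1}g}$, and $\beta:X\to W$ is equivariant. For compact $C\subseteq W$, the set $\beta^{-1}(C)$ is closed in the compact space $\prod_g\rho^{-1}(g^{-1}C)$. So $\beta$ is proper. It follows that $X$ is locally compact, and that the action is free, proper and cocompact.

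For finite $S\subseteq G$, let $X_S=\{x\in X: x_g\in W\text{ for all }g\notin S\}$. The coordinate $x_g$ identifies the closed set $X_{\{g\}}$ with $T$. These countably many sets cover $X$, so $X$ is finite-dimensional. Each $X_S$ is a complex, made of finitely many copies of $T$ glued along $W$. Applying $\rho$ and its homotopy in every coordinate outside $S$ gives a topological collapse $\rho_S:X\to X_S$. Since $\rho_S$ preserves the coordinates in $S$, the sets $\rho_S^{-1}(O)$, with $O$ open in $X_S$, form a basis for $X$. By (LC), $X$ is locally contractible.

Now identify $X_{\{1\}}$ with $T$. Write $e=\rho_{\{1\}}:X\to T$, and let $k_t$ be its homotopy. The map $e$ is proper because $\rho e=\beta$. With $X\cup\{\infty\}$ the one-point compactification, it follows that
\[
\overline X=\{(x,e(x)):x\in X\}\cup(\{\infty\}\times Z)\ \subseteq\ (X\cup\{\infty\})\times\overline T
\]
is closed. So $\overline X=X\sqcup Z$ is a finite-dimensional compactum. It contains $X$ as an open subspace and $\overline T$ as a closed one. Projection to the second factor extends $e$ to a retraction $e:\overline X\to\overline T$.

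A sequence in $\overline X$ converges to a point $z\in Z$ exactly when its image under $e$ does. Hence $k_t$ extends continuously by the identity on $Z$, and $e:\overline X\to\overline T$ is a topological collapse. For the same reason, (LC) applies at each point of $Z$. Thus $\overline X$ is an ER.

It remains to push $\overline X$ off $Z$. Let $H_t$ be a homotopy showing that $Z$ is a $\ZZ$-set in $\overline T$. Let $\delta(x)$ be the distance from $e(x)$ to $Z$ in a metric on $\overline T$, and put
\[
J_t(x)=\begin{cases}
k_{t/\delta(x)}(x)&\text{if }t<\delta(x),\\
H_{t-\delta(x)}(e(x))&\text{if }t\geq\delta(x).
\end{cases}
\]
The formulas agree when $t=\delta(x)>0$, so $J$ is continuous off $Z\times\{0\}$. It is continuous there too, because $eJ_t(x)=H_{\max\{t-\delta(x),0\}}(e(x))$ is continuous. Finally, $J_0=\id$, and $J_t(\overline X)\subseteq X$ for $t>0$.
\end{proof}

\subsection{Spaces that are tame and free at infinity}

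We use two standard facts. The suspension of a nonempty complex is homotopy equivalent to a wedge of circles and a simply connected complex; the latter is the wedge of the suspensions of the components. Also, a simply connected complex with finitely generated total homology has finite homotopy type \cite[Prop.~4C.1]{Ha}.

\begin{lemma}\label{tests}
Let $W$, $Y_1$, $Y_2$ and $V$ denote noncompact locally finite simplicial complexes, with $W$ contractible. Each of the following implies that $W$ is tame and free at infinity.
\begin{enumerate}
\item[(a)] $W$ is properly dominated by $Y_1\times Y_2$, with $Y_1$ and $Y_2$ contractible.
\item[(b)] $W$ is properly dominated by $V\times\R$, with $V\simeq S^1$.
\item[(c)] $W$ is simply connected at infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a neighborhood of infinity in $W$.

(a) In \eqref{factor} we may take $R=(V_1\times Y_2)\cup(Y_1\times V_2)$, with each $V_k$ cofinite in $Y_k$. Since the $Y_k$ are contractible, $R$ is homotopy equivalent to the double mapping cylinder of $V_1\leftarrow V_1\times V_2\to V_2$. That is,
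\[
R\simeq V_1*V_2\simeq\Sigma(V_1\wedge V_2).
\]
Also $H_*(R)$ is finitely generated, since $R$ is cofinite in $Y_1\times Y_2$. By the two facts above, $R$ is connected, has free fundamental group, and has finite homotopy type.

(b) In \eqref{factor} we may take $R=(V'\times\R)\cup(V\times\{t:|t|\geq m\})$, with $V'$ cofinite in $V$ and $m>0$. Then $R$ is homotopy equivalent to the double $V\cup_{V'}V$. This is $V\simeq S^1$ with finitely many cells attached, which gives (T).

Since $W$ is simply connected, $a$ lifts to the universal cover $\widetilde V\times\R$. So \eqref{factor} also factors through the preimage of $R$. Up to homotopy, that preimage is the double of the contractible complex $\widetilde V$ along a nonempty subcomplex. It is therefore homotopy equivalent to a suspension, which gives (F).

(c) By hypothesis, $U$ contains a connected cofinite subcomplex $U'$ all of whose loops contract in $U$. Choose a finite connected subcomplex $F\subseteq U'$ containing $U'\cap\overline{W-U'}$. Then $W$ is the union of the connected complexes $U'$ and $\overline{W-U'}\cup F$, which meet in $F$. By van Kampen's theorem, the image of $\pi_1F$ normally generates $\pi_1U'$. So attaching finitely many $2$-cells makes $U'$ simply connected. The resulting complex has finitely generated homology, and hence finite homotopy type. The inclusion $U'\hookrightarrow U$ extends over it, which gives both (T) and (F).
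\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{criterion}]
Apply Proposition \ref{expand} to $W=\widetilde K$, then Lemma \ref{limit}, then Proposition \ref{restore}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Combine Lemma \ref{tests}(c) with Theorem \ref{criterion}.
\end{proof}

The map $\Phi$ in the next proof expresses the description of a mapping torus that is used in \cite{GeG} and \cite{Gui}.

\begin{proof}[Proof of Theorem \ref{B}]
Let $W$ be a model for $G$. By \S\ref{models}, it is equivariantly proper homotopy equivalent to $\widetilde K$. So there is a proper homotopy $H:W\times[0,1]\to W$ from $\id_W$ to $j$. Since $j$ has infinite order, $V=\langle j\rangle\backslash W\simeq S^1$. If $V$ is compact, then $G$ is torsion-free and virtually infinite cyclic. In that case $G\cong\mathbb Z$, and $[-\infty,\infty]$ gives a weak $\ZZ$-structure.

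Otherwise, choose a map $\theta:W\to\R$ with $\theta(jw)=\theta(w)+1$, and define
\[
\Phi:W\times[0,1]\to V\times\R,\qquad\Phi(w,s)=([w],\theta(w)+s).
\]
This is a proper surjection, and hence a quotient map. Its only identifications are $(w,1)\sim(jw,0)$, and $H$ respects them. So $H=b\Phi$ for a map $b:V\times\R\to W$, which is proper because $b^{-1}(C)=\Phi(H^{-1}(C))$. The proper map $a=\Phi(\cdot,0)$ satisfies $ba=\id_W$. Now apply Lemma \ref{tests}(b) and Theorem \ref{criterion}.
\end{proof}

For extensions, \cite{Gui} uses a proper homotopy equivalence with a product, obtained from \cite[Prop.~17.3.1]{Ge} or from approximate fibrations. We need only a domination, which can be built cell by cell.

\begin{lemma}\label{extension}
Let $1\to N\to G\to Q\to1$ be an exact sequence of type F groups, with models $W_N$, $W$ and $W_Q$. Then $W_N\times W_Q$ properly dominates $W$.
\end{lemma}

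\begin{proof}
Give $W_Q$ a proper $Q$-invariant metric, and let $G$ act on it through $Q$. By \S\ref{models} there are a $G$-map $p:W\to W_Q$, $N$-maps $q:W\to W_N$ and $s:W_N\to W$, and an $N$-homotopy $H$ from $\id_W$ to $sq$. Let $W(y,r)$ be the preimage under $p$ of the closed $r$-ball about $y\in W_Q$. It is $N$-cocompact, since $G$ acts cocompactly on $W$ and $Q$ acts properly on $W_Q$. For large $r$, it is nonempty for every $y$.\smallskip

\noindent\textsc{Claim.} \emph{For each $r$ there is an $r'$ such that $W(y,r)$ contracts in $W(y,r')$ for every $y$.}\smallskip

Since $W_N$ is contractible, $W(y,r)$ contracts in $H(W(y,r)\times[0,1])\cup s(W_N)$. This set is $N$-cocompact, so its image under $p$ is bounded. That proves the claim for a single $y$ and all $r$. Uniformity in $y$ follows because $gW(y,r)=W(gy,r)$ and $G$ acts cocompactly on $W_Q$.\smallskip

Let $P$ be a finite-dimensional free $N$-complex. Let $\pi:P\to W_Q$ be an $N$-invariant map that sends cells to sets of uniformly bounded diameter. Call an $N$-map $f$ from an invariant subcomplex of $P$ to $W$ \emph{bounded} if $pf$ is at bounded distance from $\pi$. Every bounded map extends to a bounded map on $P$. Indeed, send the missing vertices $v$ equivariantly into $W(\pi(v),r)$, for a fixed large $r$. Then induct on skeleta, using the claim to fill one cell in each orbit.

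First take $P=W_N\times W_Q$, with $\pi$ the projection, and extend the empty map. This gives a bounded map $b:W_N\times W_Q\to W$. Put $a=(q,p):W\to W_N\times W_Q$. Next take $P=W\times[0,1]$, with $\pi(w,t)=p(w)$. The maps $\id_W$ and $ba$ on its two ends are bounded, so they extend to a bounded homotopy.

Let $f$ be $a$, $b$ or this homotopy, and let $C$ be a compact subset of its target. Since $f$ commutes with the maps to $W_Q$ up to bounded error, $f^{-1}(C)$ lies over a bounded subset of $W_Q$. So $f^{-1}(C)\subseteq N\cdot D$ for some compact $D$. Only finitely many of the sets $f(\nu D)=\nu f(D)$, $\nu\in N$, meet $C$. Hence $f$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Type F is closed under extensions \cite[\S\S7.1--7.2]{Ge}, so it suffices to treat a type F group $\Gamma$ containing $G$ with finite index. A model $W$ for $\Gamma$ is also a model for $G$. By Lemma \ref{extension}, it is properly dominated by $W_N\times W_Q$. Both factors are noncompact, since $N$ and $Q$ are nontrivial. By Lemma \ref{tests}(a), $W$ is tame and free at infinity, and Theorem \ref{criterion} applies to $\Gamma$.
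\end{proof}

\begin{remark}
The group-theoretic consequences in \cite{Gui} follow as well. A central element acts on a model by an equivariant map, so it is properly homotopic to the identity by \S\ref{models}. Thus Theorem \ref{B} covers every type F group with nontrivial center, including $H\times\mathbb Z$ for $H$ of type F. A one-ended type F group with pro-monomorphic fundamental group at infinity is simply connected at infinity or virtually a surface group \cite[Th.~1.4]{GeG}. In the second case its models are proper homotopy equivalent to $\R\times\R$. So Lemma \ref{tests} and Theorem \ref{criterion} apply in both cases.
\end{remark}

\begin{thebibliography}{GGu}

\bibitem[Ba]{Ba} H. Bass, \emph{Projective modules over free groups are free}, J. Algebra \textbf{1} (1964), 367--373.

\bibitem[BHS]{BHS} H. Bass, A. Heller and R. G. Swan, \emph{The Whitehead group of a polynomial extension}, Publ. Math. IH\'ES \textbf{22} (1964), 61--79.

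\bibitem[Be]{Be} M. Bestvina, \emph{Local homology properties of boundaries of groups}, Michigan Math. J. \textbf{43} (1996), 123--139.

\bibitem[CLQ]{CLQ} M. C\'ardenas, F. F. Lasheras and A. Quintero, \emph{Weak $\ZZ$-structures and one-relator groups}, arXiv:2207.09117.

\bibitem[CS]{CS} T. A. Chapman and L. C. Siebenmann, \emph{Finding a boundary for a Hilbert cube manifold}, Acta Math. \textbf{137} (1976), 171--208.

\bibitem[Co]{Co} M. M. Cohen, \emph{A course in simple-homotopy theory}, Graduate Texts in Math. 10, Springer, 1973.

\bibitem[En]{En} R. Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem[Fe]{Fe} S. C. Ferry, \emph{Stable compactifications of polyhedra}, Michigan Math. J. \textbf{47} (2000), 287--294.

\bibitem[Ge]{Ge} R. Geoghegan, \emph{Topological methods in group theory}, Graduate Texts in Math. 243, Springer, 2008.

\bibitem[GeG]{GeG} R. Geoghegan and C. R. Guilbault, \emph{Topological properties of spaces admitting free group actions}, J. Topol. \textbf{5} (2012), 249--275.

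\bibitem[GuG]{GuG} S. Gu and C. R. Guilbault, \emph{Compactifications of manifolds with boundary}, arXiv:1712.05995.

\bibitem[Gui]{Gui} C. R. Guilbault, \emph{Weak $\ZZ$-structures for some classes of groups}, Algebr. Geom. Topol. \textbf{14} (2014), 1123--1152; arXiv:1302.3908.

\bibitem[GGu]{GGu} C. R. Guilbault and D. Gulbrandsen, \emph{A generalized theory of expansions and collapses with applications to $\ZZ$-compactification}, arXiv:2311.02852.

\bibitem[Ha]{Ha} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Si1]{Si1} L. C. Siebenmann, \emph{The obstruction to finding a boundary for an open manifold of dimension greater than five}, Ph.D. thesis, Princeton University, 1965.

\bibitem[Si2]{Si2} L. C. Siebenmann, \emph{Infinite simple homotopy types}, Indag. Math. \textbf{32} (1970), 479--495.

\bibitem[St]{St} J. Stallings, \emph{Whitehead torsion of free products}, Ann. of Math. (2) \textbf{82} (1965), 354--363.

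\bibitem[Wa1]{Wa1} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. (2) \textbf{81} (1965), 56--69.

\bibitem[Wa2]{Wa2} C. T. C. Wall, \emph{Formal deformations}, Proc. London Math. Soc. (3) \textbf{16} (1966), 342--352.

\end{thebibliography}
\end{document}
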